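# A Short Proof of Condensation and Metastability for Non-Reversible Inclusion Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Seo [Comm. Math. Phys. 382, 2021] proved that non-reversible inclusion processes condense, and identified the motion of the condensate, in a setting where the invariant measure is unknown. We give a short proof of their theorem. Condensation follows from one Lyapunov inequality for the process without diffusion. The motion of the condensate then follows from Kac's formula and the gambler's ruin. Their hypothesis $d_NN^{|S|+2}(\log N)^{|S|-3}\to0$ is weakened to $Nd_N\to0$, and an example shows that the power of $N$ cannot be lowered further. The same argument recovers their results for doubly stochastic rates and for the thermodynamic limit.

## 1. Introduction

Particle systems with attractive interactions are a standard source of metastable behavior: the particles gather at one site, and the resulting condensate moves only on a long time scale. This article concerns one such system, the *inclusion process*, defined in Section 2.

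### 1.1. Condensation of inclusion processes

There are two questions about this model:

- Does the invariant measure concentrate on the configurations with a single occupied site?
- If so, on which time scale and by which law does that site move?

Grosskinsky, Redig and Vafayi [8] answered the first question for invariant measures of product form. The second was answered for reversible processes in [9, 3]. Kim and Seo [13] answered both for non-reversible processes with positive rates, whose invariant measure has no known formula. Later work such as [10, 11, 12] treats reversible dynamics, and we know of no other proof of their theorem.

***Our main contribution is a short proof of this theorem under a weaker hypothesis*** (Theorems 3.3 and 3.4). The other two main results of [13] follow from the same estimates. We use no result of [13]. Apart from standard facts on Markov chains and Poisson processes, the only input is Farkas' lemma.

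#### Main difficulty: the unknown invariant measure

The proof of condensation in [13] estimates the invariant measure on each face of the configuration space. A face is split into an outer core, controlled by flux estimates, and an inner core, controlled by a maximum principle for an auxiliary reversed chain. A backward induction then handles the flow between faces.

We estimate a hitting time instead. Without diffusion an empty site stays empty, so there is no flow back from smaller faces. A weighted geometric mean of the occupation numbers has uniformly negative drift on a whole face, right up to its boundary. The mean absorption time is therefore bounded in $N$, and using it as a test function gives condensation.

For the dynamics, Kac's formula shows that condensation by itself makes a second diffusive jump during an excursion unlikely. This replaces the perturbed difference equations of [13, Section 4].

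### 1.2. Lotka–Volterra systems

The process without diffusion is a stochastic zero-sum Lotka–Volterra system, and several of our ingredients come from that subject.

Weighted geometric means, or their logarithms, are classical Lyapunov functions for the deterministic equation [1]. Knebel, Weber, Krüger and Frey [14] choose the weights by the theorem of Tucker [15], as we do. For the stochastic system, Czyzowicz et al. [4] prove a polynomial bound on the absorption time, using a logarithmic potential and removing one type at a time. Non-rigorous predictions of its order appear in [5]. A closely related potential, with weights from Gordan's lemma, is used on the inner core in [13, Lemma 7.10]. What we add is the drift inequality (6.2), which needs no boundary layer and is uniform in $N$.

The reduction of a process with rare mutations to a chain on its absorbing states is due, for fixed $N$, to Fudenberg and Imhof [6]. See [16] for quantitative results.

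## 2. Inclusion Processes and Condensation

### 2.1. Inclusion processes

Let $S$ be a finite set with $|S|\ge2$. Let $r$ be the jump rates of an irreducible Markov chain on $S$, with $r(x,x)=0$, and put $\Lambda=\max_x\sum_yr(x,y)$. For $N\ge2$, let
$$\mathcal H_N=\Big\{\eta\in\{0,1,2,\dots\}^S:\sum_x\eta_x=N\Big\}.$$
Write $\sigma^{x,y}\eta$ for the result of moving one particle of $\eta$ from $x$ to $y$. Given positive numbers $d_N\to0$, the *inclusion process* $\eta(\cdot)$ has generator
$$\mathcal L_NF(\eta)=\sum_{x,y\in S}\eta_x(d_N+\eta_y)\,r(x,y)\,\{F(\sigma^{x,y}\eta)-F(\eta)\}.$$
It is irreducible. We denote its invariant probability by $\mu_N$, and its law and expectation from $\eta$ by $\mathbb P_\eta$ and $\mathbb E_\eta$. The hitting time of a set $\mathcal A$ is $\tau_{\mathcal A}$.

We distinguish *inclusion jumps*, of rate $\eta_x\eta_yr(x,y)$, from *diffusive jumps*, of rate $d_N\eta_xr(x,y)$. Note that
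$$\text{the total rate of diffusive jumps is at most }\Lambda Nd_N.\tag{2.1}$$
The *pure process* makes only inclusion jumps, and its generator is denoted by $\mathcal L^0$. The two processes can be coupled so that they agree before the first diffusive jump.

### 2.2. Condensation

Let $\xi^x$ be the configuration with all particles at $x$. For $A\subseteq S$, put
$$\mathcal E_N(A)=\{\xi^x:x\in A\},\qquad\mathcal E_N=\mathcal E_N(S),\qquad\pi_N(x)=\mu_N(\xi^x),\qquad\delta_N(A)=1-\mu_N(\mathcal E_N(A)).$$

**Definition 2.1.** *Condensation* occurs if $\delta_N(S)\to0$. In that case we set $S_\star=\{x:\limsup_N\pi_N(x)>0\}$.

We keep the names used in [13] for two conditions on the rates.

**(UI)** The uniform measure is invariant for $r$, that is, $\sum_yr(x,y)=\sum_yr(y,x)$ for all $x$.

**(UP)** $r(x,y)>0$ for all $x\ne y$.

## 3. Main Results

### 3.1. Description of metastable behavior

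We follow Beltrán and Landim [2]. The *trace* on $\mathcal E_N(A)$ is obtained by deleting the time spent outside that set. Identifying $\xi^x$ with $x$, it is a Markov chain $Y_N^A$ on $A$ whose invariant measure is proportional to $\pi_N|_A$ (see [2, Section 6.1]). Its jump rates are denoted by $\mathbf r_N^A(x,y)$.

**Definition 3.1.** Suppose that condensation occurs. The condensate *moves with rates $a$ on the scale $\theta_N$* if the following hold under $\mathbb P_{\xi^x}$ for each $x\in S_\star$:

1. $Y_N^{S_\star}(\theta_N\,\cdot)$ converges in law to the chain on $S_\star$ with rates $a$ started at $x$.
2. $\int_0^T\mathbb P_{\xi^x}[\eta(\theta_Nt)\notin\mathcal E_N(S_\star)]\,dt\to0$ for every $T>0$.

The limiting rates will be either $r$ or
$$b(x,y)=\max\{r(x,y)-r(y,x),\,0\}.$$

### 3.2. Main result 1: processes under condition (UI)

**Theorem 3.2** (cf. [13, Theorem 3.8]). *Assume* (UI) *and $d_N\log N\to0$. Then $\pi_N(x)\to1/|S|$ for all $x$, and the condensate moves with rates $b$ on the scale $1/(Nd_N)$. If $r$ is symmetric, it moves with rates $r$ on the scale $1/d_N$.*

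### 3.3. Main result 2: processes with unknown invariant measure

Let $S_0$ be the set of recurrent states of the chain with rates $b$. A set $A$ is *attracting* if $r(x,z)<r(z,x)$ whenever $x\in A$, $z\notin A$ and $r(x,z)+r(z,x)>0$.

**Theorem 3.3** (cf. [13, Theorems 3.10, 3.12, 3.13]). *Suppose that condensation occurs.*

1. *If $b$ is irreducible on $S_0$, then $S_\star=S_0$ and the condensate moves with rates $b$ on the scale $1/(Nd_N)$.*
2. *If $S_0$ is attracting and $r$ is symmetric and irreducible on $S_0$, then $S_\star=S_0$ and the condensate moves with rates $r$ on the scale $1/d_N$.*

*In both cases $\pi_N|_{S_0}$ converges to the invariant probability of the limiting chain.*

No rate of decay of $d_N$ is assumed in Theorem 3.3. The next theorem supplies its hypothesis.

**Theorem 3.4** (cf. [13, Theorems 3.15, 3.18]). *Assume* (UP). *There is a constant $C$, depending only on $r$, such that*
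$$\mu_N(\mathcal H_N\setminus\mathcal E_N)\le CNd_N\qquad\text{for all }N.$$
*In particular, condensation occurs if $Nd_N\to0$. In that case we also have $\max_\eta\mathbb E_\eta[\tau_{\mathcal E_N}]\le C$ for all large $N$.*

**Corollary 3.5.** *The conclusions of Theorem 3.3 hold under* (UP) *and $Nd_N\to0$.*

**Remark 3.6.**

1. In [13], condensation is proved under the stronger condition $d_NN^{|S|+2}(\log N)^{|S|-3}\to0$. The nucleation result there assumes $d_NN^2/(\log N)^2\to0$, and bounds by $CN$ the mean hitting time of a set containing $\mathcal E_N$. Both statements follow from Theorem 3.4.
2. It is conjectured in [13, Remark 3.16] that $d_N\log N\to0$ suffices for condensation under (UP). Appendix A.2 disproves this. That appendix is not used in the proofs of the theorems.

### 3.4. Main result 3: the thermodynamic limit

Let $S=(\mathbb Z/L\mathbb Z)^d$, with $L\to\infty$ and $N/L^d\to\rho>0$, and write $d_L$ for $d_N$. Let $r(x,y)=h(y-x)$, where $h\ge0$, $h(0)=0$, and the support of $h$ is finite and generates $\mathbb Z^d$. Put $v=\sum_yh(y)y$.

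The condensate *follows $W$ on the scale $\theta_L$* if the following hold under $\mathbb P_{\xi^{x_L}}$ whenever $x_L/L\to u$. The process $L^{-1}Y^S_N(\theta_L\,\cdot)$ converges in law to $u+W$ on $\mathbb R^d/\mathbb Z^d$, and condition 2 of Definition 3.1 holds with $S$ in place of $S_\star$, uniformly in $x$.

**Theorem 3.7** (cf. [13, Theorems 3.20, 3.22–3.24]). *If $d_LL^d\log L\to0$, then $\mu_N(\mathcal E_N)\to1$. Moreover:*

1. *If $d_LL^{d+1}\log L\to0$, the condensate follows $t\mapsto\rho vt$ on the scale $1/(d_LL^{d-1})$.*
2. *If $v=0$ and $d_LL^{d+2}\log L\to0$, it follows the Brownian motion with covariance $\rho\sum_y(h(y)-h(-y))_+\,y\otimes y$ on the scale $1/(d_LL^{d-2})$.*
3. *If $h$ is even and $d_LL^{2d+2}\log L\to0$, it follows the Brownian motion with covariance $\sum_yh(y)\,y\otimes y$ on the scale $L^2/d_L$.*

The first assertion was originally proved in [7].

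## 4. Motion of the Condensate: General Estimates

Throughout this section, $A$ is a non-empty subset of $S$.

### 4.1. Reduction to the jump rates of the trace

**Lemma 4.1.** *Suppose that $\delta_N(A)\to0$ and that*
$$\pi_N(x)\,|\theta_N\mathbf r_N^A(x,y)-a(x,y)|\to0\qquad\text{for all distinct }x,y\in A.$$

1. *Every limit point of $\pi_N|_A$ is an invariant probability for the rates $a$ on $A$.*
2. *If $\liminf\pi_N(x)>0$ for all $x\in A$, then $S_\star=A$ and the condensate moves with rates $a$ on the scale $\theta_N$.*

*Proof.* For part 1, multiply the balance equations $\sum_{y\neq x}\pi_N(y)\mathbf r_N^A(y,x)=\pi_N(x)\sum_{y\ne x}\mathbf r_N^A(x,y)$ by $\theta_N$ and pass to the limit.

In part 2 we have $\theta_N\mathbf r_N^A\to a$, which gives convergence in law because $A$ is finite. Stationarity gives $\mathbb P_{\xi^x}[\eta(t)\notin\mathcal E_N(A)]\le\delta_N(A)/\pi_N(x)$ for every $t$, and this bound tends to $0$. ∎

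Define
$$b_N(x,y)=\frac{r(x,y)^N}{\sum_{j=0}^{N-1}r(x,y)^j\,r(y,x)^{N-1-j}},$$
with $b_N(x,y)=0$ if both rates vanish. Here and below $0^0=1$. Summing the geometric series shows that
$$b_N\to b,\qquad b_N(x,y)-b_N(y,x)=r(x,y)-r(y,x),\tag{4.1}$$
and that $b_N(x,y)=r(x,y)/N$ when $r(x,y)=r(y,x)$.

**Proposition 4.2.**

1. *For every $S$, $r$, $A$ and $N$,*
$$\sum_{x\in A}\pi_N(x)\sum_{y\in A\setminus\{x\}}\Big|\frac{\mathbf r_N^A(x,y)}{Nd_N}-b_N(x,y)\Big|\le2\Lambda\,\delta_N(A).$$
2. *If $A$ is attracting, $r$ is symmetric on $A$, and $\delta_N(A)\to0$, then*
$$\sum_{x\in A}\pi_N(x)\sum_{y\in A\setminus\{x\}}\Big|\frac{\mathbf r_N^A(x,y)}{d_N}-r(x,y)\Big|\to0.$$

### 4.2. Length of an excursion

Write $\tau=\tau_{\mathcal E_N(A)}$, and define $X\in A$ by $\eta(\tau)=\xi^X$. Let $\zeta^{x,z}=\sigma^{x,z}\xi^x$. The process jumps from $\xi^x$ to $\zeta^{x,z}$ at rate $Nd_Nr(x,z)$, so
$$\mathbf r_N^A(x,y)=Nd_N\sum_zr(x,z)\,\mathbb P_{\zeta^{x,z}}[X=y]\qquad(x\neq y).\tag{4.2}$$
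Put $e(\eta)=\Lambda Nd_N\,\mathbb E_\eta[\tau]$. By (2.1),
$$\mathbb P_\eta[\text{a diffusive jump occurs in }[0,\tau]]\le e(\eta).\tag{4.3}$$
The following identity is Kac's formula.

**Lemma 4.3.** $\displaystyle\sum_{x\in A}\sum_{z}\pi_N(x)\,r(x,z)\,e(\zeta^{x,z})=\Lambda\,\delta_N(A)$.

*Proof.* The function $f(\eta)=\mathbb E_\eta[\tau]$ satisfies $\mathcal L_Nf=-1$ off $\mathcal E_N(A)$. For $x\in A$ it satisfies $\mathcal L_Nf(\xi^x)=Nd_N\sum_zr(x,z)f(\zeta^{x,z})$. The claim is therefore the identity $\int\mathcal L_Nf\,d\mu_N=0$. ∎

### 4.3. Proof of Proposition 4.2

*Part 1.* Start from $\zeta^{x,z}$, where $x\in A$ and $r(x,z)>0$. In the pure process all particles stay on $\{x,z\}$, and the steps $+1$ and $-1$ of $\eta_z$ have odds $r(x,z):r(z,x)$. This process is absorbed at $\xi^{X^0}$ for some $X^0\in\{x,z\}$, and the gambler's ruin formula gives $r(x,z)\,\mathbb P[X^0=z]=b_N(x,z)$. Thus, replacing $X$ by $X^0$ in (4.2) turns the right-hand side into $Nd_Nb_N(x,y)$.

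Under the coupling, $X=X^0$ unless a diffusive jump occurs in $[0,\tau]$. By (4.3),
$$\sum_y\big|\mathbb P_{\zeta^{x,z}}[X=y]-\mathbb P_{\zeta^{x,z}}[X^0=y]\big|\le2e(\zeta^{x,z}).$$
Multiply by $\pi_N(x)r(x,z)$, sum over $x$ and $z$, and apply Lemma 4.3.

*Part 2.* For $y\in A$, the hypotheses give $\mathcal L^0\eta_y=\eta_y\sum_z\eta_z(r(z,y)-r(y,z))\ge0$. By (2.1), $\mathcal L_N\sum_{y\in B}\eta_y\ge-\Lambda Nd_N$ for every $B\subseteq A$. Dynkin's formula at time $\tau$ yields
$$N\,\mathbb P_\eta[X\in B]\ge\sum_{y\in B}\eta_y-e(\eta)\qquad(\eta\in\mathcal H_N).\tag{4.4}$$
Fix $x\in A$ and $z$ with $r(x,z)>0$.

**(Case 1: $z\in A$.)** For $y\in A\setminus\{x\}$, take $B=\{y\}$ and then $B=A\setminus\{y\}$ in (4.4). This gives
$$\big|N\,\mathbb P_{\zeta^{x,z}}[X=y]-\mathbf 1\{y=z\}\big|\le e(\zeta^{x,z}).$$

**(Case 2: $z\notin A$.)** Choose $\varrho\in(0,1)$ with $r(x,z)\le\varrho\,r(z,x)$ for all such pairs, and fix an integer $m$ with $2\le m<N$. Let $\tau'$ be the first time at which $\eta_z\in\{0,m\}$ or a diffusive jump occurs. Then $\tau'\le\tau$ and $N-\eta_x(\tau')\le m$.

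By the gambler's ruin formula and (4.3), the event $\eta(\tau')\ne\xi^x$ has probability at most $\varrho^{m-1}+e(\zeta^{x,z})$. Since $\tau'\le\tau$, the mean of $e(\eta(\tau'))$ is at most $e(\zeta^{x,z})$. The strong Markov property and (4.4) with $B=\{x\}$ now give
$$N\,\mathbb P_{\zeta^{x,z}}[X\ne x]\le\mathbb E_{\zeta^{x,z}}\big[N-\eta_x(\tau')+e(\eta(\tau'))\big]\le m\varrho^{m-1}+(m+1)\,e(\zeta^{x,z}).$$

Insert both cases into (4.2). By Lemma 4.3, the sum in part 2 is at most
$$\Lambda m\varrho^{m-1}+(|A|+m+1)\Lambda\,\delta_N(A).$$
Let $N\to\infty$ and then $m\to\infty$. ∎

## 5. Metastable Behavior on a Fixed Graph

*Proof of Theorem 3.2.* We first check the product formula of [8]. Let $\nu(\eta)=\prod_x\Gamma(\eta_x+d_N)/(\eta_x!\,\Gamma(d_N))$. For $\eta_y\ge1$ and $x\neq y$,
$$\nu(\sigma^{y,x}\eta)\,(\eta_x+1)(d_N+\eta_y-1)=\nu(\eta)\,\eta_y(d_N+\eta_x).$$
The net flow into $\eta$ is therefore $\nu(\eta)\sum_{x,y}\eta_y(d_N+\eta_x)(r(x,y)-r(y,x))$. Its quadratic part vanishes by antisymmetry, and its linear part vanishes by (UI). Hence $\mu_N$ is proportional to $\nu$.

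The total mass of $\nu$ is the coefficient of $s^N$ in $(1-s)^{-|S|d_N}$. It follows that $\pi_N$ is constant on $S$ and that
$$\mu_N(\mathcal E_N)=\prod_{k=1}^{N-1}\frac{k+d_N}{k+|S|d_N}\ge1-|S|\,d_N(1+\log N).\tag{5.1}$$
Thus $\pi_N(x)\to1/|S|$. Apply Proposition 4.2 and Lemma 4.1(2) with $A=S$, which is trivially attracting. ∎

*Proof of Theorem 3.3.* Apply Proposition 4.2(1) and Lemma 4.1(1) with $A=S$. Every limit point of $\pi_N$ is invariant for $b$, and is therefore supported on $S_0$. Hence $\delta_N(S_0)\to0$.

Now take $A=S_0$. Parts 1 and 2 of Proposition 4.2 give the hypothesis of Lemma 4.1 in cases 1 and 2, respectively. The limiting rates are irreducible on $S_0$, so Lemma 4.1(1) shows that $\pi_N|_{S_0}$ converges to their invariant probability. This probability is strictly positive, so Lemma 4.1(2) applies. ∎

## 6. Condensation under Condition (UP)

This section is independent of Sections 4 and 5. We assume (UP) and put $r_*=\min_{x\ne y}r(x,y)>0$. Let $g(\eta)$ be the mean hitting time of $\mathcal E_N$ for the pure process started at $\eta$.

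**Proposition 6.1.** *There is a constant $T$, depending only on $r$, such that $g\le T$ for all $N$.*

*Proof of Theorem 3.4.* We have $\mathcal L^0g=-1$ off $\mathcal E_N$. On $\mathcal E_N$ we have $\mathcal L^0g=0$, since no inclusion jump is possible there. A diffusive jump changes $g$ by at most $T$, so (2.1) gives
$$\mathcal L_Ng\le-\mathbf 1_{\mathcal H_N\setminus\mathcal E_N}+\Lambda TNd_N.$$
Integrating against $\mu_N$, we obtain $\mu_N(\mathcal H_N\setminus\mathcal E_N)\le\Lambda TNd_N$.

If $\Lambda TNd_N\le1/2$, then $\mathcal L_Ng\le-1/2$ off $\mathcal E_N$, and Dynkin's formula gives $\mathbb E_\eta[\tau_{\mathcal E_N}]\le2T$. ∎

*Proof of Proposition 6.1.* The pure process never refills an empty site, so it reaches $\mathcal E_N$ after at most $|S|-1$ sites have been emptied. Fix $R\subseteq S$ with $|R|\ge2$, and suppose that the occupied sites are exactly those of $R$. It suffices to bound, uniformly in $N$ and in the configuration, the mean time until one of them is emptied.

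Apply Lemma A.1 to the skew-symmetric matrix $(r(y,x)-r(x,y))_{x,y\in R}$. It provides weights $p_x\ge0$ such that
$$q_x:=\sum_{y\in R}(r(y,x)-r(x,y))\,p_y\ge0\quad\text{and}\quad p_x+q_x>0\qquad(x\in R).$$
In particular $p\ne0$, so we may normalize $\sum_xp_x=1/2$. Define
$$V(\eta)=\prod_{x\in R}(\eta_x/N)^{p_x}\in[0,1].$$

For $a\in[0,1/2]$ and $t\in[0,1]$, the binomial series gives $(1-t)^a\le1-at-at^2/4$, and concavity gives $(1+t)^a\le1+at$. Hence, if $\eta$ has occupied set $R$ and $x\ne y$ lie in $R$,
$$\frac{V(\sigma^{x,y}\eta)}{V(\eta)}=\Big(1-\frac1{\eta_x}\Big)^{p_x}\Big(1+\frac1{\eta_y}\Big)^{p_y}\le1+\frac{p_y}{\eta_y}-\frac{p_x}{\eta_x}-\frac{p_x}{4\eta_x^2}.$$
Subtract $1$, multiply by $\eta_x\eta_yr(x,y)$ and sum over $x,y\in R$. The first-order terms add up to $-\sum_xq_x\eta_x$, and $\sum_yr(x,y)\eta_y\ge r_*(N-\eta_x)$. Therefore
$$\mathcal L^0V\le-VB,\qquad\text{where}\quad B=\sum_{x\in R}\Big[q_x\eta_x+\frac{r_*}4\,p_x\Big(\frac N{\eta_x}-1\Big)\Big].\tag{6.1}$$

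All terms of $B$ are non-negative, and we bound $B$ from below in two ways.

- Some $x\in R$ has $1\le\eta_x\le N/2$. Hence $B\ge\beta:=\min_{x\in R}(q_x+r_*p_x/4)>0$.
- The weighted AM–GM inequality gives $\sum_x2p_xN/\eta_x\ge V^{-2}\ge V^{-1}$. Hence $VB\ge r_*(1-V)/8$.

Use the first bound when $V\ge1/2$ and the second when $V<1/2$. At every configuration with occupied set $R$, we get
$$\mathcal L^0V\le-c_R,\qquad c_R=\min\{\beta/2,\ r_*/16\}.\tag{6.2}$$
Since $0\le V\le1$, Dynkin's formula bounds the mean time to empty a site by $1/c_R$. We may take $T=(|S|-1)\max_Rc_R^{-1}$. ∎

## 7. The Thermodynamic Limit

*Proof of Theorem 3.7.* Condition (UI) holds, so (5.1) gives $\delta:=\delta_N(S)=O(d_LL^d\log L)$. This proves condensation. By translation invariance and stationarity, $\mathbb P_{\xi^x}[\eta(t)\notin\mathcal E_N]\le\delta/(1-\delta)$ for all $x$ and $t$. Thus the time spent outside $\mathcal E_N$ is negligible.

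The trace $Y_N^S$ is a translation-invariant random walk. Put $c_L(y)=\theta_LNd_L\,b_N(0,y)$. Since $\Lambda=\sum_yh(y)$ does not depend on $L$, Proposition 4.2(1) gives
$$\sum_{y\ne0}\big|\theta_L\mathbf r_N^S(0,y)-c_L(y)\big|\le\frac{2\Lambda\,\theta_LNd_L\,\delta}{1-\delta}.$$
In the three cases $\theta_LNd_L$ has order $L$, $L^2$ and $L^{d+2}$, respectively, so the right-hand side tends to $0$.

Consequently, on any bounded time interval, the displacement of $L^{-1}Y_N^S(\theta_L\,\cdot)$ can be coupled to agree, with probability tending to one, with the projection onto the torus of
$$W_L(t)=\frac1L\sum_{y:\,h(y)>0}y\,\Pi_y(c_L(y)t).$$
Here the $\Pi_y$ are finitely many independent Poisson processes of rate one.

By (4.1), $\sum_yb_N(0,y)y=v$, so $W_L$ is centered in cases 2 and 3. In the three cases we have, respectively,
$$\frac{c_L(y)}L\to\rho\,(h(y)-h(-y))_+,\qquad\frac{c_L(y)}{L^2}\to\rho\,(h(y)-h(-y))_+,\qquad\frac{c_L(y)}{L^2}=h(y).$$
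Case 1 follows from the functional law of large numbers for the Poisson process. Cases 2 and 3 follow from its functional central limit theorem. ∎

## Appendix

### A.1. Tucker's lemma

**Lemma A.1** (Tucker [15]). *For every real skew-symmetric matrix $K$, there is a vector $p\ge0$ with $Kp\ge0$ and $p+Kp>0$, coordinatewise.*

*Proof.* Farkas' lemma states that, for any vector $c$, either some $p\ge0$ satisfies $Kp\ge c$, or some $p\ge0$ satisfies $K^{\top}p\le0$ and $c\cdot p>0$. Take for $c$ the unit vector of index $x$. Since $K^\top=-K$, either alternative gives $p\ge0$ with $Kp\ge0$ and $p_x+(Kp)_x>0$. Add these vectors over $x$. ∎

### A.2. Sharpness of the condition on $d_N$

The following example covers $d_N=N^{-\alpha}$ for every $\alpha\in(0,1)$.

**Proposition A.2.** *Let $S=\{1,2,3,4\}$, with $r(1,3)=r(2,4)=6$, $r(3,2)=r(4,1)=7$, and $r(x,y)=1$ for all other $x\ne y$. If $d_N\to0$ and $Nd_N/(\log N)^2\to\infty$, then condensation does not occur.*

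*Proof.* The rates $b$ form the cycle $1\to3\to2\to4\to1$. By Theorem 3.3, condensation would give $\pi_N(1)$ a positive limit. We show that $\pi_N(1)\to0$. Throughout, $N$ is large.

Put
$$u_i=\frac{\eta_i}N,\quad w=u_1u_2,\quad n=\eta_3+\eta_4,\quad\gamma_i=\frac{\eta_{i+2}}{\eta_{i+2}+1}\quad(i=1,2).$$
Let $\lambda=100\log N$ and $\chi(s)=(s-0.9)_+^2$. For a small constant $\epsilon\in(0,1)$, define
$$G=e^{-\lambda w}\big\{-1+\epsilon w\,[\chi(u_1)\gamma_1+\chi(u_2)\gamma_2]\big\}.$$

In each jump, update first $(\gamma_1,\gamma_2)$ and then $(u_1,u_2)$. The first updates contribute $\epsilon w\sum_i\chi(u_i)\mathcal L_N\gamma_i$ to $e^{\lambda w}\mathcal L_NG$. Let $D$ be the change of $G$ in the second update, and $\Delta w$ the change of $w$. Since $|\Delta w|\le1/N$,
$$e^{\lambda w}D=\lambda\,\Delta w\,\big(1+O(\epsilon+\lambda/N)\big)+O(w/N),$$
with absolute constants. We sum $e^{\lambda w}D$ against the rates, in three groups.

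- *Inclusion jumps between $i\in\{1,2\}$ and $j\in\{3,4\}$.* These have rate $O(\eta_i\eta_j)$ and $\Delta w=\pm w/\eta_i$. The sum of rate times $\Delta w$ is $w\{(-5+6)\eta_3+(6-5)\eta_4\}=wn$. We fix $\epsilon$ small enough that their contribution is at least $\lambda wn/2$.
- *Other inclusion jumps.* Those between $3$ and $4$ have $D=0$. The two between $1$ and $2$ both have rate $N^2w$ and leave $\gamma_1,\gamma_2$ unchanged. They form a second difference with step $1/N$. As $\chi'$ is Lipschitz, they contribute $O(\lambda^2w)$.
- *Diffusive jumps.* Their total rate is $O(Nd_N)$. Only a jump out of $i\in\{1,2\}$ can decrease $w$. Such a jump has rate $O(d_N\eta_i)$ and $\Delta w\ge-w/\eta_i$. The contribution is therefore at least $-O(\lambda w)$.

Hence, for some constant $C$,
$$e^{\lambda w}\mathcal L_NG\ge w\Big\{\frac{\lambda n}2-C\lambda^2+\epsilon\sum_{i=1,2}\chi(u_i)\,\mathcal L_N\gamma_i\Big\}.\tag{A.1}$$

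Suppose that $u_1\ge0.9$. Then $k=\eta_3$ increases at rate at least $5.4N(k+d_N)$, and decreases at rate at most $k(N+6\eta_2+9d_N)\le1.7Nk$. So $\mathcal L_N\gamma_1\ge Nd_N$ if $k=0$, while for $k\ge1$,
$$\mathcal L_N\gamma_1\ge\frac N{k+1}\Big(\frac{5.4\,k}{k+2}-1.7\Big)\ge\frac N{10(k+1)}.$$
By symmetry, the same bounds hold for $\gamma_2$, with $k=\eta_4$, when $u_2\ge0.9$. In particular, both terms of the sum in (A.1) are always non-negative.

We claim that $\mathcal L_NG\ge0$ when $w\le1/50$. This is clear from (A.1) if $n\ge2C\lambda$. Otherwise $u_1+u_2=1-o(1)$, which forces $\max(u_1,u_2)\ge0.95$. The sum in (A.1) is then at least a constant times $\min\{Nd_N,N/\lambda\}$. This is much larger than $\lambda^2$, and the claim follows.

When $w>1/50$, (A.1) gives $\mathcal L_NG\ge-C\lambda^2N^{-2}$. At $\xi^1$, only the jump to site $2$ changes $G$, and it gives $\mathcal L_NG(\xi^1)\ge\lambda d_N/2$. Therefore
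$$0=\int\mathcal L_NG\,d\mu_N\ge\frac{\lambda d_N}2\,\pi_N(1)-\frac{C\lambda^2}{N^2},$$
and $\pi_N(1)\le2C\lambda/(N^2d_N)\to0$. ∎
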